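\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper,margin=.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\vspace*{-25pt}The list 1-2 Conjecture for bipartite multigraphs\\ and two-colorable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is $(2,2)$-choosable if, whenever each vertex and each edge is given its own list of two real numbers, weights can be chosen from the lists so that adjacent vertices have different sums.
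  Przyby{\l}o and Wo\'zniak, and independently Wong and Zhu, conjectured that all graphs have this property.
  Deng and Qiu proved the case in which the two numbers in a list differ by the same amount throughout the graph.
  We prove the conjecture for all bipartite multigraphs, with no restriction on the lists.
  Moreover, only one bipartition class needs two-element lists; the vertex weights in the other class may be prescribed arbitrarily.
  The same statement holds for every two-colorable hypergraph, where the aim is that no edge be monochromatic.
  The proof settles the vertices of one class in non-increasing order of their final sums, and uses neither parity nor the Combinatorial Nullstellensatz.
  For bipartite multigraphs with rational lists, it gives a polynomial-time algorithm.
  The conjecture remains open for general graphs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

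A \emph{total weighting} of a graph $G$ is a map $\omega\colon V(G)\cup E(G)\to\R$.
It gives each vertex $v$ the \emph{sum}
\[
  s_\omega(v)=\omega(v)+\sum_{e\in E_G(v)}\omega(e),
\]
and it is \emph{proper} if the two ends of every edge have different sums.
Proper edge-weightings are the special case in which all vertex weights are zero.
A \emph{list assignment} $L$ gives every vertex and edge $z$ a finite non-empty set $L(z)\subseteq\R$, and an \emph{$L$-weighting} is a total weighting with $\omega(z)\in L(z)$ for all $z$.
The graph is \emph{$(k,k')$-choosable} if it has a proper $L$-weighting whenever the vertex lists have size $k$ and the edge lists have size $k'$.

This paper concerns edge lists of size two.
Our first main result, Theorem~\ref{thm:main}, implies that bipartite multigraphs are $(2,2)$-choosable.
Our second main result, Theorem~\ref{thm:hyper}, carries this over to two-colorable hypergraphs.

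The subject has grown around two conjectures and their list versions.
The first is the 1-2-3 Conjecture of Karo\'nski, \L{}uczak, and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}: the edge weights $1,2,3$ suffice for every simple graph without isolated edges.
Bartnicki, Grytczuk, and Niwczyk~\cite{BGN} proposed a list version, which Wong and Zhu~\cite{WZ11} strengthened to the assertion that these graphs are $(1,3)$-choosable.
After Cao~\cite{Cao} and Zhu~\cite{Zhu} had proved $(1,17)$- and $(1,5)$-choosability, this assertion was recently obtained from the resolution of a conjecture of Saxton on permanents; see Wu and Yang~\cite{WY} and Koutsoutis and Koutsoutis~\cite{KK}.

The second is the 1-2 Conjecture of Przyby{\l}o and Wo\'zniak~\cite{PW10}, according to which every graph has a proper total weighting with weights $1$ and $2$.
Its list version, the \emph{list 1-2 Conjecture}, is due to Przyby{\l}o and Wo\'zniak~\cite{PW11} and to Wong and Zhu~\cite{WZ11}, and states that every graph is $(2,2)$-choosable.
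Deng and Qiu~\cite{DQ} proved the 1-2 Conjecture, and more generally the list version when all lists have the same \emph{span}, that is, the same difference between their two elements.
For arbitrary lists, Wong and Zhu~\cite{WZ16} showed that every graph is $(2,3)$-choosable.

Much less is known about arbitrary two-element edge lists.
The classes shown to be $(2,2)$-choosable include complete graphs and trees~\cite{PW11,WZ11}, complete bipartite graphs~\cite{WYZ}, graphs obtained by subdividing every edge of a graph~\cite{PY}, and $2$-degenerate graphs~\cite{WZdeg}.
Wong and Zhu also proved that every graph $G$ is $(\lceil\operatorname{mad}(G)/2\rceil+1,2)$-choosable, where $\operatorname{mad}$ denotes the maximum average degree~\cite{WZdeg}.
This bound grows with the density of the graph, and for planar bipartite graphs it gives $(3,2)$-choosability.

For bipartite graphs, two \emph{common} edge weights are well understood.
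Thomassen, Wu, and Zhang~\cite{TWZ} proved that the odd multi-cacti are the only connected bipartite graphs with no proper edge-weighting from $\{1,2\}$.
Madarasi and Szeidemann~\cite{MS} extended this to all pairs of distinct reals $a,b$ with $ab(a+b)\neq0$.
Both proofs rest on prescribing the parity of the number of heavier edges at each vertex.
Such a parity controls the sum because every edge changes it by the same amount, and this is no longer true once the spans vary.

Weightings of hypergraphs with no monochromatic edge were studied by Kalkowski, Karo\'nski, and Pfender~\cite{KKP}.
Pfender~\cite{Pfender} extended the $(2,3)$-choosability theorem to hypergraphs.
Without a choice at the vertices, no fixed size of real edge lists suffices for all uniform hypergraphs without isolated edges~\cite[Theorem~1.2]{KK}.

\subsection{Notation and terminology}

Graphs are finite and may have parallel edges but no loops.
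We write $E_G(v)$ for the set of edges at $v$ and $N_G(v)$ for the set of its neighbors.
An edge is \emph{conflicting} under a total weighting if its ends have the same sum.
For integers $i,j$, the set $\{h\in\Z:i\leq h\leq j\}$ is denoted by $[i,j]$.

Hypergraphs are finite, and their edges may be repeated.
List assignments, $L$-weightings, and sums are defined as for graphs, with $E_G(v)$ the set of edges containing $v$.
An edge of a hypergraph is \emph{monochromatic} if all its vertices have the same sum.
A hypergraph is \emph{two-colorable} with \emph{color classes} $A,B$ if $A$ and $B$ partition its vertex set and every edge meets both.

If a vertex or edge $z$ has a list of size two, we call the smaller element its \emph{low} weight and the larger its \emph{high} weight, and we denote the span by $p(z)>0$.
To \emph{raise} $z$ is to change its weight from low to high.
For a set $X$ of such vertices and edges, put $p(X)=\sum_{z\in X}p(z)$.

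\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $G$ be a bipartite multigraph with bipartition classes $A,B$, and let $L$ be a list assignment with $|L(z)|\geq2$ for every $z\in A\cup E(G)$.
Then $G$ has a proper $L$-weighting.
In particular, every bipartite multigraph is $(2,2)$-choosable.
\end{theorem}

\begin{theorem}\label{thm:hyper}
Let $G$ be a two-colorable hypergraph with color classes $A,B$, and let $L$ be a list assignment with $|L(z)|\geq2$ for every $z\in A\cup E(G)$.
Then $G$ has an $L$-weighting with no monochromatic edge.
\end{theorem}

In both theorems, the lists on $B$ may be singletons.
The other two list sizes cannot be lowered to one.
For edge lists, this is because bipartite graphs have unbounded choice number~\cite{ERT}.
For the lists on $A$, the odd multi-cacti already show it, and Section~\ref{sec:obstructions} gives further examples.

Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:hyper} in which all edges have size two.
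We nevertheless prove it first and separately, because the argument for graphs is simpler and gives two further results.
One is a polynomial-time algorithm for rational lists.
The other is Theorem~\ref{thm:confined}, which locates the conflicts that remain when some or all vertices of $A$ have no choice.

The proof begins with all weights low.
A vertex $u\in A$ is then settled by raising some of its edges, and possibly its own weight, in such a way that $u$ has no conflict and every neighbor whose sum changes ends strictly below $u$.
Such a move always exists, for the following reason.
When $u$ ties with a neighbor and then climbs past it, the edge to that neighbor becomes safe to raise, and it can be spent on escaping the next tie.
The weight of $u$ is needed only to escape the first one.
Among all available moves at all unsettled vertices, we always perform one that produces the largest sum.
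The sums produced in this way never increase, so no later move can bring a neighbor up to the sum of a settled vertex.

Fixing an extremal vertex first is the idea behind the max-min method of Wong, Yang, and Zhu~\cite{WYZ}, and Deng and Qiu~\cite{DQ} also construct their weighting level by level.
What is new here is the class of moves over which the maximum is taken, together with the proof that this class is never empty.
Neither requires any relation between the spans.

We do not settle the list 1-2 Conjecture for general graphs.
Our argument relies on the vertices of $B$ never having to move on their own account, and this fails as soon as two of them are adjacent.

Section~\ref{sec:preliminaries} simplifies the lists and introduces the moves.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and gives the algorithm.
Section~\ref{sec:hyper} proves Theorem~\ref{thm:hyper}, and Section~\ref{sec:obstructions} discusses edge lists without a choice at the vertices.

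\section{Preliminaries}\label{sec:preliminaries}

\subsection{Elementary observations}\label{subsec:elementary}

Let $G$ be a bipartite multigraph with classes $A,B$, and let $L$ be a list assignment in which every edge list has at least two elements.
For now, the lists on $A$ may have any positive size.

We may assume that $G$ is simple.
Indeed, keep one edge from each parallel class.
Give every other edge the smallest weight in its list, delete it, and add that weight to all elements of the lists of its two ends.
Adjacencies and the sizes of the remaining lists are unchanged, and a weighting of the new instance corresponds to a weighting of the old one with the same sums.

Next, reduce each list on $B$ to its smallest element, and reduce each other list of size at least two to its two smallest elements.
We call the resulting instance \emph{reduced}.
For $u\in A$, let
\[
  Z(u)=
  \begin{cases}
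    E_G(u)\cup\{u\} & \text{if } |L(u)|=2,\\
    E_G(u) & \text{if } |L(u)|=1.
  \end{cases}
\]
Since $A$ is independent, the sets $Z(u)$ are pairwise disjoint.
Together they consist of exactly those vertices and edges at which there is a choice.

\subsection{Admissible moves}\label{subsec:moves}

Consider a reduced instance, a vertex $u\in A$, and an $L$-weighting $\omega$ in which every element of $Z(u)$ is low.
A \emph{move} at $u$ is a possibly empty set $X\subseteq Z(u)$, and it is performed by raising all elements of $X$.
Its \emph{level} is the resulting sum at $u$, namely
\[
  t(X)=s_\omega(u)+p(X).
\]
For an edge $uv$, put $\beta(uv)=s_\omega(v)$, and if $u\in Z(u)$, put $\beta(u)=-\infty$.
The move $X$ is \emph{admissible} with respect to $\omega$ if
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
  \item\label{A1} $\beta(z)+p(z)<t(X)$ for every $z\in X$, and
  \item\label{A2} $\beta(z)\neq t(X)$ for every $z\in Z(u)$.
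\end{enumerate}
As $G$ is simple, the move changes the sum of a neighbor $v$ only if $uv\in X$, and the new sum is then $\beta(uv)+p(uv)$.
Thus, after an admissible move, every neighbor whose sum has changed lies strictly below $u$, and no edge at $u$ is conflicting.

\begin{lemma}\label{lem:ladder}
If $|L(u)|=2$, or if $u$ has a neighbor $v$ with $s_\omega(v)<s_\omega(u)$, then there is an admissible move at $u$.
\end{lemma}

\begin{proof}
In both cases, some $z_0\in Z(u)$ satisfies $\beta(z_0)<s_\omega(u)$.
Suppose that no move at $u$ is admissible.
We construct an infinite sequence $z_0,z_1,\dots$ of distinct elements of the finite set $Z(u)$, which is absurd.
Writing $\ell_j=t(\{z_0,\dots,z_{j-1}\})$, so that $\ell_0=s_\omega(u)$ and $\ell_{j+1}=\ell_j+p(z_j)$, we maintain the inequality
\begin{equation}\label{eq:ladder}
  \beta(z_j)<\ell_j.
\end{equation}
It holds for $j=0$ by the choice of $z_0$.

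Assume that $z_0,\dots,z_i$ are distinct and satisfy~\eqref{eq:ladder}.
Consider the move $X=\{z_0,\dots,z_{i-1}\}$, whose level is $\ell_i$.
For $j\in[0,i-1]$, we have
\[
  \beta(z_j)+p(z_j)<\ell_j+p(z_j)=\ell_{j+1}\leq\ell_i,
\]
so $X$ satisfies~\ref{A1}.
It therefore violates~\ref{A2}, and some $z_{i+1}\in Z(u)$ has $\beta(z_{i+1})=\ell_i$.
This element differs from $z_0,\dots,z_i$, because $\beta(z_j)<\ell_j\leq\ell_i$ for $j\in[0,i]$.
Finally, $\beta(z_{i+1})=\ell_i<\ell_{i+1}$, so~\eqref{eq:ladder} holds for $j=i+1$ as well.
\end{proof}

\section{Proof of the bipartite theorem}\label{sec:proof}

We prove the following statement, which makes no assumption on the sizes of the vertex lists.

\begin{theorem}\label{thm:confined}
Let $G$ be a bipartite multigraph with classes $A,B$, and let $L$ be a list assignment with $|L(e)|\geq2$ for every edge $e$.
There is an $L$-weighting $\omega$ such that every vertex $u\in A$ incident with a conflicting edge has the following properties:
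\begin{enumerate}[label=(\roman*),ref=(\roman*)]
  \item\label{conf:i} $|L(u)|=1$;
  \item\label{conf:ii} every edge at $u$ has the smallest weight in its list;
  \item\label{conf:iii} $s_\omega(u)\leq s_\omega(v)$ for every $v\in N_G(u)$.
\end{enumerate}
\end{theorem}

The reductions of Section~\ref{subsec:elementary} respect these three properties, so we assume throughout this section that the instance is reduced.

\subsection{Selecting the moves}\label{subsec:selection}

Let $\omega_0$ give every vertex and edge the smallest weight in its list.
Initially, all vertices of $A$ are \emph{unsettled}.

\paragraph{The choice rule.}
In step $k=1,2,\dots$, consider all moves at all unsettled vertices that are admissible with respect to $\omega_{k-1}$.
If there is none, stop.
Otherwise, choose one of maximum level, and denote its vertex by $u_k$ and its level by $t_k$.
Perform it to obtain $\omega_k$, and declare $u_k$ \emph{settled}.

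\medskip
Let $q\leq|A|$ be the number of moves performed, and abbreviate $s_{\omega_k}$ to $s_k$.
The elements of $Z(u)$ can change only in the step in which $u$ is settled.
Hence they are all low while $u$ is unsettled, so the choice rule is well defined, and the level of a given move at $u$ is the same in every step up to that one.
For the same reason,
\begin{equation}\label{eq:settled}
  s_j(u_k)=t_k\qquad\text{for all } j\in[k,q].
\end{equation}
Since weights are only raised, sums never decrease.
By~\ref{A1}, every $v\in B$ and $k\in[1,q]$ satisfy
\begin{equation}\label{eq:below}
  s_k(v)=s_{k-1}(v)\qquad\text{or}\qquad s_k(v)<t_k.
\end{equation}

\subsection{Validity of the choice}

\begin{lemma}\label{lem:monotone}
The levels satisfy $t_1\geq t_2\geq\dots\geq t_q$.
\end{lemma}

\begin{proof}
Suppose that $t_{k+1}>t_k$, and let $X$ be the move performed in step $k+1$.
We show that $X$ was already admissible with respect to $\omega_{k-1}$.
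Since $u_{k+1}$ was then unsettled, this contradicts the choice made in step $k$.

Condition~\ref{A1} holds with respect to $\omega_k$, and $s_{k-1}\leq s_k$, so it holds with respect to $\omega_{k-1}$.
If~\ref{A2} failed with respect to $\omega_{k-1}$, then some neighbor $v$ of $u_{k+1}$ would have $s_{k-1}(v)=t_{k+1}$.
Then $s_k(v)\geq t_{k+1}>t_k$, and~\eqref{eq:below} would give $s_k(v)=s_{k-1}(v)=t_{k+1}$.
Thus~\ref{A2} would also fail with respect to $\omega_k$, contrary to the admissibility of $X$ in step $k+1$.
\end{proof}

\begin{lemma}\label{lem:safe}
No settled vertex is incident with an edge that is conflicting under $\omega_q$.
\end{lemma}

\begin{proof}
Let $k\in[1,q]$ and $v\in N_G(u_k)$.
Since the move in step $k$ is admissible, $s_k(v)\neq t_k$.
If the sum at $v$ does not change after step $k$, then $s_q(v)\neq t_k$.
Otherwise, let $j>k$ be the last step in which it changes.
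By~\eqref{eq:below} and Lemma~\ref{lem:monotone}, we have $s_q(v)=s_j(v)<t_j\leq t_k$.
In both cases, $s_q(v)\neq t_k=s_q(u_k)$ by~\eqref{eq:settled}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confined}]
Take $\omega=\omega_q$, and let $u\in A$ be incident with a conflicting edge.
By Lemma~\ref{lem:safe}, the vertex $u$ is unsettled.
None of its edges has been raised, which gives~\ref{conf:ii}.
Since the procedure has stopped, no move at $u$ is admissible with respect to $\omega$.
Lemma~\ref{lem:ladder} now gives~\ref{conf:i} and~\ref{conf:iii}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every edge has an end in $A$, and no vertex of $A$ satisfies~\ref{conf:i}.
The weighting of Theorem~\ref{thm:confined} therefore has no conflicting edge.
\end{proof}

Since the weights on $B$ are arbitrary, Theorem~\ref{thm:main} can also be read as a completion statement for graphs that need not be bipartite.

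\begin{corollary}\label{cor:completion}
Let $A$ be an independent set in a multigraph $G$.
Give two-element lists to the vertices of $A$ and to the edges meeting $A$, and assign arbitrary weights to all other vertices and edges.
Then the remaining weights can be chosen from the lists so that no edge meeting $A$ is conflicting.
\end{corollary}

\begin{proof}
Delete the edges with both ends outside $A$, adding the weight of each to the weights of its ends, and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
A finitely generated torsion-free abelian group embeds in $(\R,+)$, so Theorems~\ref{thm:main} and~\ref{thm:hyper} hold for lists in any torsion-free abelian group.
In particular, they hold for complex weights, and for products of positive weights in place of sums.
\end{remark}

\subsection{Algorithmic aspects}\label{subsec:algorithm}

A vertex of degree $d$ has at least $2^d$ moves, and finding an admissible one of maximum level resembles a subset-sum problem.
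It is nevertheless easy, because~\ref{A2} excludes at most $d$ levels.

\begin{proposition}\label{prop:algorithm}
For a reduced instance on $n$ vertices, the weighting of Theorem~\ref{thm:confined} can be constructed with $O(n^4)$ arithmetic operations and comparisons.
For rational lists given in binary, the weightings of Theorems~\ref{thm:main} and~\ref{thm:confined} can be constructed in polynomial time.
\end{proposition}

\begin{proof}
Fix a step, with current weighting $\omega$, and an unsettled vertex $u$ of degree $d$.
Let $S=\{s_\omega(v):v\in N_G(u)\}$.
Order the elements of $Z(u)$ as $z_1,\dots,z_r$ so that the values $h_j=\beta(z_j)+p(z_j)$ are non-decreasing, and put $h_0=-\infty$.
For $j\in[0,r]$, let
\[
  T_j=\{t(X):X\subseteq\{z_1,\dots,z_j\}\}.
\]
A number $t$ is the level of an admissible move if and only if, for some $j\in[0,r]$, we have $t\in T_j\setminus S$ and $t>h_j$.
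For necessity, let $j$ be the largest index occurring in the move, or $j=0$ if the move is empty.
For sufficiency, note that every subset of $\{z_1,\dots,z_j\}$ of level $t>h_j$ satisfies~\ref{A1}.
It is therefore enough to determine, for each $j$, the largest element of $T_j\setminus S$, if there is one, and to compare it with $h_j$.

Let $T_j^*$ consist of the $d+1$ largest elements of $T_j$, or of all its elements if there are fewer.
Since $|S|\leq d$, the largest element of $T_j\setminus S$ belongs to $T_j^*$.
We have $T_0=\{s_\omega(u)\}$ and $T_j=T_{j-1}\cup(T_{j-1}+p(z_j))$.
If $t\in T_{j-1}\setminus T_{j-1}^*$, then each of $t$ and $t+p(z_j)$ is exceeded by $d+1$ elements of $T_j$.
Consequently, $T_j^*$ is obtained by merging the sorted sets $T_{j-1}^*$ and $T_{j-1}^*+p(z_j)$, removing repetitions, and keeping at most the $d+1$ largest elements.
Recording where each element came from allows us to recover a move of that level.

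As $r\leq d+1\leq n$, this uses $O(n^2)$ operations for each vertex in each step, and $O(n^4)$ in total.
The reductions of Section~\ref{subsec:elementary} take polynomial time.
After clearing denominators, every number that occurs is a signed sum of polynomially many input integers, so its bit length is polynomial.
\end{proof}

\section{Two-colorable hypergraphs}\label{sec:hyper}

We now prove Theorem~\ref{thm:hyper}.
By passing to sublists, assume that the lists on $A\cup E(G)$ have size two and those on $B$ have size one.
Two features are new: several edges at a vertex of $A$ may share a vertex of $B$, and an edge may contain several vertices of $A$.
For an $L$-weighting $\omega$ and an edge $e$, put
\[
  \mu_\omega(e)=\max\{s_\omega(v):v\in e\cap B\}.
\]
We shall arrange that every edge $e$ contains a vertex of $A$ whose sum differs from $\mu_\omega(e)$.

Let $F$ be a set of edges, which we call \emph{open}, and let $u\in A$.
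Assume that $u$ and all open edges are low under $\omega$.
A \emph{move} at $u$ is now a set $X\subseteq\{u\}\cup(F\cap E_G(u))$.
Write $\omega+X$ for the weighting obtained by raising its elements, and call $t=s_{\omega+X}(u)$ its \emph{level}.
The move is \emph{admissible} with respect to $(\omega,F)$ if
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
  \item\label{H1} $\mu_{\omega+X}(e)<t$ for every edge $e\in X$, and
  \item\label{H2} $\mu_{\omega+X}(e)\neq t$ for every edge $e\in F\cap E_G(u)$.
\end{enumerate}

\begin{lemma}\label{lem:hyper-ladder}
There is an admissible move at $u$.
\end{lemma}

\begin{proof}
For a move $X$, call $s_{\omega+X}(u)-s_{\omega+X}(v)$ the \emph{gap} of the vertex $v\in B$.
Adding $u$ to a move strictly increases all gaps.
Adding an edge $e$ leaves the gaps in $e\cap B$ unchanged and strictly increases the others.

Suppose that no move is admissible.
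We construct an infinite sequence of distinct edges $e_0,e_1,\ldots\in F\cap E_G(u)$, which is impossible.
Put $X_0=\emptyset$ and $X_i=\{u,e_0,\dots,e_{i-2}\}$ for $i\geq1$, so that $X_1=\{u\}$.
We maintain that, under $X_i$, every vertex of $B$ lying in one of $e_0,\dots,e_{i-1}$ has a positive gap.
For $i=0$, there is nothing to check.

Assume that this holds for $i$.
Then $X_i$ satisfies~\ref{H1}, so it violates~\ref{H2}.
Hence there is an edge $e_i\in F\cap E_G(u)$ such that the smallest gap in $e_i\cap B$ is zero.
In particular, $e_i$ differs from $e_0,\dots,e_{i-1}$.
The move $X_{i+1}$ arises from $X_i$ by adding $u$ if $i=0$ and by adding $e_{i-1}$ if $i\geq1$, and no gap decreases.
A vertex of $e_i\cap B$ with gap zero lies in none of $e_0,\dots,e_{i-1}$, so its gap becomes positive.
Thus the assertion holds for $i+1$.
\end{proof}

\paragraph{The choice rule.}
Let $\omega_0$ give every vertex and edge the smallest weight in its list, let $F_0=E(G)$, and let all vertices of $A$ be unsettled.
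In step $k\in[1,|A|]$, choose a move of maximum level among all moves at unsettled vertices that are admissible with respect to $(\omega_{k-1},F_{k-1})$.
Denote this move by $X_k$, its vertex by $u_k$, and its level by $t_k$.
Declare $u_k$ settled, and put
\[
  \omega_k=\omega_{k-1}+X_k,\qquad
  F_k=F_{k-1}\setminus\{e\in E_G(u_k):\mu_{\omega_k}(e)<t_k\}.
\]
By~\ref{H1}, no edge of $X_k$ belongs to $F_k$.
Hence the open edges and the unsettled vertices remain low, and Lemma~\ref{lem:hyper-ladder} shows that every step can be carried out.
As before, sums never decrease, and~\ref{H1} gives
\begin{equation}\label{eq:hyper-below}
  s_{\omega_k}(v)<t_k\qquad\text{whenever $v\in B$ lies in an edge of $X_k$.}
\end{equation}

\begin{lemma}\label{lem:hyper-monotone}
The levels satisfy $t_1\geq t_2\geq\dots\geq t_{|A|}$.
\end{lemma}

\begin{proof}
Suppose that $t_{k+1}>t_k$, and write $u=u_{k+1}$ and $t=t_{k+1}$.
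Let $Y$ be the set of edges of $X_k$ that contain $u$.
The edges of $Y$ belong to $F_{k-1}\setminus F_k$, and those of $X_{k+1}$ belong to $F_k$.
Thus $X=X_{k+1}\cup Y$ is a move at $u$ with respect to $(\omega_{k-1},F_{k-1})$.
Put $\omega'=\omega_{k-1}+X$.
The weighting $\omega_{k+1}$ arises from $\omega'$ by raising the elements of $X_k\setminus Y$, none of which contributes to the sum at $u$.
Hence $X$ has level $t$.
We show that $X$ is admissible, which contradicts the choice made in step $k$.

Call a vertex of $B$ \emph{touched} if it lies in an edge of $X_k\cup X_{k+1}$.
We claim that
\begin{equation}\label{eq:touched}
  s_{\omega'}(v)\leq s_{\omega_{k+1}}(v)<t\qquad\text{for every touched vertex $v$.}
\end{equation}
The first inequality holds because $\omega'\leq\omega_{k+1}$.
The second is~\eqref{eq:hyper-below} if $v$ lies in an edge of $X_{k+1}$, and otherwise $s_{\omega_{k+1}}(v)=s_{\omega_k}(v)<t_k<t$.
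An untouched vertex of $B$ has the same sum under $\omega'$, $\omega_k$, and $\omega_{k+1}$.

Condition~\ref{H1} for $X$ follows from~\eqref{eq:touched}.
Suppose that~\ref{H2} fails, so $\mu_{\omega'}(e)=t$ for some $e\in F_{k-1}\cap E_G(u)$.
By~\eqref{eq:touched}, this maximum is attained at an untouched vertex.
Therefore $\mu_{\omega_k}(e)\geq t>t_k$, and so $e\in F_k$.
Under $\omega_{k+1}$, the touched vertices of $e\cap B$ have sums less than $t$, while the largest sum of an untouched one is still $t$.
Thus $\mu_{\omega_{k+1}}(e)=t$, contrary to~\ref{H2} for $X_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\omega=\omega_{|A|}$.
First, we show that $s_\omega(u_k)=t_k$ for every $k$.
Otherwise, some edge $e$ containing $u_k$ is raised in a step $j>k$.
Then $e\in F_{j-1}\subseteq F_k$, so the definition of $F_k$ gives $\mu_{\omega_k}(e)\geq t_k$.
By Lemma~\ref{lem:hyper-monotone}, we obtain $\mu_{\omega_j}(e)\geq\mu_{\omega_k}(e)\geq t_k\geq t_j$, contradicting~\ref{H1} in step $j$.

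Now let $e$ be any edge, and let $u_k$ be the first vertex of $e\cap A$ to be settled.
An edge ceases to be open only when one of its vertices is settled, so $e\in F_{k-1}$.
By~\ref{H2}, we have $\mu_{\omega_k}(e)\neq t_k$.
If $\mu_{\omega_k}(e)>t_k$, then $\mu_\omega(e)>t_k$, since sums never decrease.
If $\mu_{\omega_k}(e)<t_k$, then $\mu_\omega(e)<t_k$, since a vertex of $B$ whose sum changes in a step $j>k$ receives a sum less than $t_j\leq t_k$.
In both cases, $e$ contains a vertex of $B$ whose sum differs from $s_\omega(u_k)$, so $e$ is not monochromatic.
\end{proof}

\section{Obstructions without vertex weights}\label{sec:obstructions}

We return to bipartite graphs and set all vertex weights to zero.
Theorem~\ref{thm:confined} still applies.
For instance, if every edge list consists of $0$ and a positive number, it gives an edge-weighting in which both ends of every conflicting edge have sum zero.
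This covers the weight set $\{0,1\}$, which lies outside the characterization in~\cite{MS}.

One might hope that, as for two common weights, the odd multi-cacti are the only connected graphs in which conflicts cannot be avoided.
This is false even for $2$-connected graphs with lists of consecutive positive integers.
For $k\geq3$, let $\Theta_k$ consist of two vertices $u,v$ joined by $k$ internally disjoint paths of length five.
An odd multi-cactus whose underlying simple graph is neither an edge nor a cycle contains two cycles pasted along an edge~\cite{TWZ,MS}, and hence has two adjacent vertices of degree at least three.
Thus $\Theta_k$ is not an odd multi-cactus.

\begin{proposition}\label{prop:theta}
For every $k\geq3$, the edges of $\Theta_k$ can be given lists of two consecutive positive integers from which no proper edge-weighting can be chosen.
\end{proposition}

\begin{proof}
For $i\in[1,k]$, denote the weights along the $i$th path, from $u$ to $v$, by $x_{i,1},\dots,x_{i,5}$.
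Give the first, third, and fifth edges the list $\{1,2\}$, and give the second and fourth the list $M_i=\{k+i-2,\,k+i-1\}$.
Suppose that the weighting is proper.

The second and fourth edges of the $i$th path force $x_{i,1}\neq x_{i,3}\neq x_{i,5}$, so $x_{i,1}=x_{i,5}$.
Hence $u$ and $v$ have a common sum $\sigma\in[k,2k]$.
The third edge forces $\{x_{i,2},x_{i,4}\}=M_i$.
The first and fifth edges force $\sigma-x_{i,1}\neq x_{i,2}$ and $\sigma-x_{i,5}\neq x_{i,4}$.
Therefore
\[
  \sigma-x_{i,1}\notin M_i\qquad\text{for every } i\in[1,k].
\]
If $\sigma=k+i$ with $i\in[1,k]$, this fails for the $i$th path, whichever value $x_{i,1}$ takes.
If $\sigma=k$, then $x_{1,1}=1$ and $\sigma-x_{1,1}=k-1\in M_1$.
Both cases are impossible.
\end{proof}

By Theorem~\ref{thm:main}, all such obstructions disappear once the vertices of one class have a choice.
For trees, a choice at a single vertex is enough~\cite{WZdeg}.
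We do not know whether this holds for every connected bipartite graph.

\end{document}
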